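\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\mpl}{M_{\rm Pl}}
\newcommand{\Tm}{T_{\rm max}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\3}{\mathbf 3}
\newcommand{\4}{\mathbf 4}
\newcommand{\eref}[1]{Eq.~\eqref{eq:#1}}

\title{A gravitational floor for higher-spin dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A stable particle of spin $S\geq 3/2$ is pair-produced from the thermal bath by graviton exchange. Existing calculations of this process select a particular coupling to gravity and particular contact terms. We find the smallest tree-level rate that any such choice can give. We construct the production amplitude for arbitrary spin and arbitrary gravitational multipoles, and classify the contact terms that interfere with it. The equivalence principle imposes a sum rule on these amplitudes. It forces them to grow at least like $E^{2S+1}$, and gives a minimal high-energy cross section proportional to $(S-1)^2/\binom{4S}{2S-1}$. An explicit amplitude attains this minimum, which at large spin is exponentially below the result for minimal coupling. We obtain closed formulas for the smallest freeze-in abundance and the largest allowed temperature of the universe. We also determine how far higher-derivative contact terms can weaken these limits: exactly at each finite order, and through a bound that is doubly logarithmic in their size for an infinite series.
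\end{abstract}

\newpage
\tableofcontents

\section{Introduction}
\label{sec:intro}

Gravity is the only interaction that dark matter (DM) is known to have. It is also enough to produce DM, since Standard Model (SM) particles in the early universe annihilate through a virtual graviton into any other species. For DM of spin $0$, $1/2$ or $1$, the resulting freeze-in abundance matters only at very high temperatures~\cite{Garny:2015,Tang:2017,Redi:2020}. Higher spins are produced far more efficiently, because their amplitudes grow faster with energy. Rates have been computed from specific Lagrangians for spin $3/2$~\cite{Benakli:2017,Kaneta:2023} and spin $2$~\cite{Verner:2025}. Other production mechanisms for DM of general spin were studied in Refs.~\cite{Criado:2020,Alexander:2020}.

The work closest to ours is by Falkowski, Isabella and Machado~\cite{FIM}, who treated graviton exchange for any spin $S$ with the massive spinors of Ref.~\cite{AHH}. They assumed minimal coupling to gravity and found amplitudes growing like $E^{2S+1}/(\mpl^2m^{2S-1})$, where $m$ is the DM mass. This gives a yield of order $\Tm^{4S+1}/(\mpl^3m^{4S-2})$, where $\Tm$ is the maximal temperature of the bath.

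That calculation leaves open how much of the production is unavoidable. The equivalence principle fixes only the monopole and dipole couplings of a particle to the graviton. The higher multipoles are free, and so are the contact terms, which can interfere destructively with graviton exchange (see Ref.~\cite{Sereewat:2026} for a spin-1 example). Couplings of this kind often remove several powers of energy from higher-spin amplitudes. One might therefore expect that a suitable choice makes the abundance parametrically smaller.

In this paper we show that the growth cannot be reduced, and we find its smallest coefficient. Write the spin-summed squared amplitude, averaged over angles, as
\begin{equation}
\label{eq:intro}
\overline{|\cM_f|^2}=\frac{c_f\,\cN(s)}{120}\,\frac{s^{2S+1}}{\mpl^4\,m^{4S-2}},
\end{equation}
where $c_f=2,3,12$ for the annihilation of a complex scalar, a Weyl fermion, or a gauge boson. We prove that, for every $S\geq3/2$, all multipoles, and any finite set of contact terms,
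\begin{equation}
\label{eq:Nstar}
\lim_{s\to\infty}\cN(s)\;\geq\;\cN_*\equiv\frac{4(S-1)^2}{\binom{4S}{2S-1}},
\end{equation}
and we give an amplitude for which equality holds. For minimal coupling the corresponding minimum falls only like $S^{-3}$. The minimal-coupling rate is thus not a lower bound, although its scaling with energy is universal.

A statement about $s\to\infty$ is not sufficient in an effective field theory (EFT), where cancellations could occur at the energies present in the bath. We therefore derive an inequality valid at every energy, \eref{master}. It leads to lower bounds on the abundance that are uniform in the Wilson coefficients, Eqs.~\eqref{eq:floor} and~\eqref{eq:rhoL}, and to a bound for an infinite series of contact terms, \eref{allorders}.

Section~\ref{sec:freezein} collects the freeze-in formulas. Section~\ref{sec:amplitudes} presents the general production amplitude and its high-energy limit. The bounds on the abundance are in Section~\ref{sec:floor}, and Section~\ref{sec:conclusions} discusses their scope and their relation to earlier work. Conventions are fixed in Appendix~\ref{app:conventions}. The derivations are completed in Appendices~\ref{app:amplitudes} and~\ref{app:bounds}.

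\section{Freeze-in recap}
\label{sec:freezein}

We use the cosmological setup of Ref.~\cite{FIM}. The universe is radiation dominated below $\Tm$, and entropy is conserved. The SM particles are massless and have Maxwell distributions, with $g_*=106.75$. The DM particle $X$ is stable and self-conjugate,\footnote{If $X\neq\bar X$, all lower bounds below hold for each of $X$ and $\bar X$ separately.} and processes that destroy it are negligible.

The number of DM particles produced per unit volume and time is~\cite{Gondolo:1990,FIM}
\begin{equation}
\label{eq:rate}
R_X=\frac{T}{64\pi^4}\int_{4m^2}^\infty\! ds\,\beta\sqrt s\,K_1\Big(\frac{\sqrt s}{T}\Big)\sum_fI_f(s),
\qquad
I_f=\frac{\overline{|\cM_f|^2}}{8\pi},
\end{equation}
with $\beta=\sqrt{1-4m^2/s}$. The index $f$ labels particle--antiparticle pairs with opposite helicities. Other initial states can only increase $R_X$. The SM has 2 complex scalars, 45 Weyl fermions and 12 gauge bosons, so the weights in \eref{intro} add up to
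\begin{equation}
c\equiv\sum_fc_f=283 .
\end{equation}

The yield $Y_X$ is the ratio of the DM number density to the entropy density $\mathfrak s$. It obeys $dY_X/dT=-R_X/(TH\mathfrak s)$, where $H$ is the Hubble rate. Integrating over temperature first, and writing $x=\sqrt s$, we get
\begin{equation}
\label{eq:yield}
Y_X=\frac{\gamma\mpl}{32\pi^4}\int_{2m}^\infty\frac{dx}{x^2}\,W\Big(\frac{x}{\Tm}\Big)\,\beta\sum_fI_f,
\qquad
W(y)\equiv\int_y^\infty du\,u^3K_1(u).
\end{equation}
Here $\gamma=45\sqrt{90}/(2\pi^3g_*^{3/2})\approx6.24\times10^{-3}$ and $\mpl=2.44\times10^{18}$~GeV. We will need the moments
\begin{equation}
\label{eq:moments}
\mu_\nu\equiv\int_0^\infty dy\,y^\nu W(y)=\frac{2^{\nu+3}}{\nu+1}\,\Gamma\Big(\frac\nu2+2\Big)\Gamma\Big(\frac\nu2+3\Big).
\end{equation}
The observed DM density requires $mY_X\leq y_{\rm ref}\approx4.1\times10^{-10}$~GeV.

\section{Gravity-mediated production with arbitrary multipoles}
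\label{sec:amplitudes}

Consider two massless particles, with momenta $p_{1,2}$ and helicities $\mp h$, where $h=0,\frac12,1$. They annihilate into two DM particles with momenta $p_{3,4}$. Let $q=p_1+p_2=p_3+p_4$ and $s=q^2=4E^2$. From the massive spinors we form
\begin{equation}
\label{eq:blocks}
a=\frac{\la\4\3\ra}{m},\qquad b=\frac{[\4\3]}{m},\qquad
P^\mu=\frac{p_3^\mu-p_4^\mu}{2},\qquad
V^\mu,\ \tilde V^\mu=\frac{\la\3\sigma^\mu\4]\pm\la\4\sigma^\mu\3]}{2}.
\end{equation}
Both $P$ and $V$ are orthogonal to $q$. The difference $a-b$ is of first order in $q$.

\subsection{3-point amplitudes}

The most general coupling of two $X$ particles to a graviton is~\cite{AHH}
\begin{equation}
\label{eq:3pt}
\cM(\3_X\4_X h^\pm)=-\frac{2}{\mpl}\,(\epsilon^\pm\!\cdot P)^2\,G_\pm(a,b),
\end{equation}
where $G_\pm$ are homogeneous polynomials of degree $2S$. Minimal coupling corresponds to $G_+=a^{2S}$ and $G_-=b^{2S}$.

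We use one known constraint on $G_\pm$. For any spin, the terms of order $q^0$ and $q^1$ in the matrix element of the energy-momentum tensor are fixed by the momentum and the angular momentum of the particle~\cite{Cotogno:2019a}. On shell, this says that the monopole and the dipole equal their minimal values~\cite{Chung:2018}:
\begin{equation}
\label{eq:EP}
G_+=a^{2S}+\mathcal O\big((a-b)^2\big),\qquad G_-=b^{2S}+\mathcal O\big((a-b)^2\big).
\end{equation}
We refer to \eref{EP} as the equivalence principle. All higher multipoles are left arbitrary, and we do not assume parity.

The SM particles couple minimally, through the conserved traceless tensors
\begin{equation}
\label{eq:t}
t^{\mu\nu}_{h=0}=2\kappa^\mu\kappa^\nu+\tfrac16(s\eta^{\mu\nu}-q^\mu q^\nu),\qquad
t^{\mu\nu}_{h=1/2}=j^{(\mu}\kappa^{\nu)},\qquad
t^{\mu\nu}_{h=1}=\tfrac12j^\mu j^\nu .
\end{equation}
Here $\kappa=(p_1-p_2)/2$, $j^\mu=\la1\sigma^\mu2]$, and symmetrization has unit weight. A different curvature coupling for the scalar would only add a contact term below.

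\subsection{DM production amplitudes}
\label{sec:general}

Define
\begin{equation}
\label{eq:T}
\cT^{\mu\nu}=2\big[A\,V^\mu V^\nu-B\,V^{(\mu}P^{\nu)}+C\,P^\mu P^\nu\big],
\end{equation}
where $A,B,C$ are homogeneous polynomials in $a,b$ of degrees $2S-2$, $2S-1$ and $2S$. At $s=0$ one has $\epsilon^+\!\cdot V=a\,\epsilon^+\!\cdot P$ and $\epsilon^-\!\cdot V=b\,\epsilon^-\!\cdot P$. These identities express the fact that the Dirac current is minimally coupled~\cite{AHH}. The contraction $-\epsilon^\pm_\mu\epsilon^\pm_\nu\cT^{\mu\nu}/\mpl$ therefore reproduces \eref{3pt} if
\begin{equation}
\label{eq:match}
G_+=a^2A-aB+C,\qquad G_-=b^2A-bB+C .
\end{equation}
These equations are solved by
\begin{equation}
\label{eq:ABC}
C=G_-(1,0)\,a^{2S}+G_+(0,1)\,b^{2S},\qquad
A=\frac{H_+-H_-}{a-b},\qquad
B=\frac{bH_+-aH_-}{a-b},
\end{equation}
with $H_+=(G_+-C)/a$ and $H_-=(G_--C)/b$. The choice of $C$ makes $H_\pm$ polynomials. They agree at $a=b$ by \eref{EP}, so $A$ and $B$ are polynomials too.

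The production amplitude is then
\begin{equation}
\label{eq:amp}
\cM_f=-\frac{t_{\mu\nu}\cT^{\mu\nu}}{\mpl^2\,s}+\cC_f .
\end{equation}
Indeed, both tensors are conserved and $t$ is traceless. At $s=0$ their contraction thus reduces to the sum over the two graviton helicities, as factorization requires. The contact term $\cC_f$ is an arbitrary Lorentz-invariant polynomial in the spinors and momenta with the correct little group weights. Eqs.~\eqref{eq:EP} and~\eqref{eq:amp} define the class of theories we study: \emph{tree-level amplitudes that obey the equivalence principle and whose only singularity is the graviton pole}.

For minimal coupling, \eref{ABC} gives
\begin{equation}
\label{eq:minimal}
A=\sum_{k=0}^{2S-2}a^kb^{2S-2-k},\qquad B=\sum_{k=1}^{2S-2}a^kb^{2S-1-k},\qquad C=0,
\end{equation}
which are the two sums that appear in Ref.~\cite{FIM}.

In general, the equivalence principle constrains the values at $a=b=1$, which we denote by a bar. Evaluating $G_+$ and $(G_+-G_-)/(a-b)$ at that point gives $\bar A-\bar B+\bar C=1$ and $2\bar A-\bar B=2S$. Eliminating $\bar A$, we obtain the sum rule
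\begin{equation}
\label{eq:sumrule}
\bar B-2\bar C=2(S-1).
\end{equation}
For $S>1$ the polynomials $B$ and $C$ cannot both vanish. All our bounds follow from this relation.

In the center-of-mass (CM) frame, $t_{ij}$ is a traceless spatial tensor. The pole term in \eref{amp} is therefore a pure $J=2$ partial wave, and only the $J=2$ part of $\cC_f$ can interfere with it after angular integration. In Appendix~\ref{app:amplitudes} we show that the $J=2$ wave of the full amplitude is $-t_{ij}F_{ij}/(\mpl^2s)$, where $F$ is the symmetric traceless part of
\begin{equation}
\label{eq:F}
2\Big[A(s)\,VV-B(s)\,VP+C(s)\,PP+s\,\tilde V\big(A'(s)\,V+A''(s)\,\tilde V+B'(s)\,P\big)\Big].
\end{equation}
All six form factors are polynomials in $a$, $b$ and $s$, and may depend on $f$. The form factor $C(s)$ contains only $a^{2S}$ and $b^{2S}$. The values $A(0)$, $B(0)$, $C(0)$ are those of \eref{ABC}.

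From \eref{t} one finds $t_{ij}t_{ij}^*=c_fs^2/12$. Partial waves are orthogonal, and averaging a spin-2 tensor over orientations gives a factor $1/5$. Hence
\begin{equation}
\label{eq:IF}
I_f(s)\geq\frac{c_f}{480\pi\mpl^4}\,\|F\|^2,\qquad
\|F\|^2\equiv\sum_{\rm DM\ spins}F_{ij}F^*_{ij},
\end{equation}
with equality when no other partial wave is present.

\subsection{High-energy behavior}
\label{sec:HE}

In \eref{F}, a term with a constant coefficient grows like $E^{2S}$, times one power of $E$ for each factor of $P$. Each power of $s$ adds $E^2$. Appendix~\ref{app:HE} shows that the leading contributions of different terms cannot cancel. This has three consequences.
\begin{enumerate}
\item A contact term with a non-zero $J=2$ part makes the amplitude grow at least like $E^{2S+2}$.
\item If the multipoles give $C\neq0$, the growth is at least $E^{2S+2}$ for all contact terms.
\item If $C=0$, then $B\neq0$ by the sum rule, and the slowest possible growth is $E^{2S+1}$.
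\end{enumerate}
In the last case write $B=\sum_kB_ka^kb^{2S-1-k}$. The smallest high-energy value of the coefficient in \eref{intro} is reached for $\cC_f=0$, and equals
\begin{equation}
\label{eq:N}
\cN=\sum_{k=0}^{2S-1}\frac{|B_k|^2}{w_k},\qquad w_k\equiv\binom{2S}{k}\binom{2S}{k+1}.
\end{equation}
Vandermonde's identity gives $\sum_kw_k=\binom{4S}{2S-1}$, and the sum rule gives $\sum_kB_k=2(S-1)$. The Cauchy--Schwarz inequality then yields $\cN\geq\cN_*$, which proves \eref{Nstar}.

Equality requires $B_k\propto w_k$. It is attained by
\begin{equation}
\label{eq:extremal}
A=(2S-1)\Big(\frac{a+b}{2}\Big)^{2S-2},\qquad
B=\frac{2S-2}{\binom{4S}{2S-1}}\sum_{k=0}^{2S-1}w_k\,a^kb^{2S-1-k},\qquad C=\cC_f=0 .
\end{equation}
To check that this amplitude is allowed, set $a=1+\delta$ and $b=1-\delta$. Both polynomials are symmetric in $a,b$, so neither has a term linear in $\delta$. Then \eref{match} gives $G_\pm=1\pm2S\delta+\mathcal O(\delta^2)$, which is \eref{EP}. The amplitude also has the correct statistics, since $a$, $b$ and $P$ are odd under $3\leftrightarrow4$ while $V$ is even.

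For minimal coupling, Eqs.~\eqref{eq:minimal} and~\eqref{eq:N} give instead $\cN_{\rm mc}=\sum_{k=1}^{2S-2}1/w_k$. At large spin,
\begin{equation}
\cN_{\rm mc}\simeq\frac{1}{2S^3},\qquad \cN_*\simeq4\sqrt{2\pi}\,S^{5/2}\,16^{-S}.
\end{equation}
Non-minimal multipoles can thus suppress the production exponentially in $S$.

\section{Lower bound on the dark matter abundance}
\label{sec:floor}

\subsection{Bound at fixed energy}

The sum rule suggests the definition
\begin{equation}
\label{eq:ell}
\ell_f(s)\equiv\frac{\bar B(s)-2\bar C(s)}{2(S-1)},\qquad \ell_f(0)=1 .
\end{equation}
This function can be read off a single physical amplitude, in which both DM spins point along the same axis perpendicular to their momentum. That amplitude gives a lower bound on the unpolarized rate. In Appendix~\ref{app:master} we show that, for all $s\geq4m^2$,
\begin{equation}
\label{eq:master}
I_f(s)\;\geq\;\frac{c_f\,\cN_*}{960\pi}\,\frac{s^{2S+1}}{\mpl^4m^{4S-2}}\;\frac{\beta^{4S+4}}{D(s)}\;|\ell_f(s)|^2 ,
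\end{equation}
where
\begin{equation}
\label{eq:D}
D(s)=1+\Big(6+\frac{3}{2S(S+1)}\Big)\frac{4m^2}{s}+\Big(\frac{4m^2}{s}\Big)^2 .
\end{equation}
The multipoles and contact terms enter the right-hand side only through $\ell_f$.

\subsection{Quantitative results}
\label{sec:quant}

Suppose first that the amplitudes grow no faster than $E^{2S+2}$. This covers arbitrary multipoles, together with all the leading contact terms listed in Ref.~\cite{FIM}, with coefficients of any size. By the counting of Section~\ref{sec:HE}, $B$ and $C$ are then independent of $s$, so that $\ell_f=1$. Inserting \eref{master} into \eref{yield} gives (Appendix~\ref{app:thermal})
\begin{equation}
\label{eq:floor}
Y_X\;\geq\;\Big(1-\frac{m^2}{\Tm^2}\Big)\,Y_*(\Tm),
\end{equation}
where
\begin{equation}
\label{eq:Ystar}
Y_*(T)=\zeta_S\,\frac{T^{4S+1}}{\mpl^3\,m^{4S-2}},\qquad
\zeta_S=\frac{\gamma\,c\,\cN_*}{3840\pi^5}\,\frac{16^S(2S+1)!\,(2S+2)!}{4S+1}.
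\end{equation}
The constant $\zeta_S$ cannot be increased, because the amplitude in \eref{extremal} has $Y_X/Y_*\to1$ for $\Tm/m\to\infty$.

For $\Tm\gg m$, avoiding overproduction requires
\begin{equation}
\label{eq:Tmax}
\Tm\;\leq\;\tau_S\,\big(y_{\rm ref}\,\mpl^3\,m^{4S-3}\big)^{\frac1{4S+1}},\qquad \tau_S=\zeta_S^{-\frac{1}{4S+1}} .
\end{equation}
The combination in parentheses is the dimensional estimate that Ref.~\cite{FIM} obtained for minimal coupling. It is now a limit on the whole class, with the best possible coefficient. Values are listed in Table~\ref{tab:values}. As in Ref.~\cite{FIM}, $\Tm$ must lie well below the EFT cutoff $\Lambda$. Discarding all collisions with $\sqrt s>\Lambda$ lowers the bound on $Y_X/Y_*$ by at most $\mu_{4S}^{-1}\int_{\Lambda/\Tm}^\infty dy\,y^{4S}W(y)$, which falls exponentially with $\Lambda/\Tm$.

\begin{table}[tb]
\centering
\begin{tabular}{ccccc}
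\toprule
$S$ & $\cN_{\rm mc}$ & $\cN_*$ & $\zeta_S$ & $\tau_S$\\
\midrule
$3/2$ & $1/9$ & $1/15$ & $2.6\times10^{-3}$ & $2.3$\\
$2$ & $1/12$ & $1/14$ & $0.26$ & $1.2$\\
$5/2$ & $1/20$ & $3/70$ & $22$ & $0.76$\\
$3$ & $13/450$ & $2/99$ & $1.9\times10^{3}$ & $0.56$\\
\bottomrule
\end{tabular}
\caption{The smallest high-energy coefficient for minimal coupling ($\cN_{\rm mc}$) and for arbitrary multipoles ($\cN_*$), and the constants in Eqs.~\eqref{eq:Ystar} and~\eqref{eq:Tmax}.}
\label{tab:values}
\end{table}

For $\Tm\lesssim m$ one should use \eref{master} directly in \eref{yield}. When $\Tm\ll m$ the integral is dominated by the threshold, and the lower bound scales as $(m/\mpl)^3(\Tm/m)^{2S+1}e^{-2m/\Tm}$. We do not claim that it is optimal in this regime.

Two published results check our normalization. For $T\gg m$ and $C=\cC_f=0$, the rate from one species is
\begin{equation}
R_f=\frac{c_f\,\cN}{3840\pi^5}\,16^S(2S+1)!\,(2S+2)!\;\frac{T^{4S+6}}{\mpl^4m^{4S-2}} .
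\end{equation}
For $S=2$ and minimal coupling this is $480\,c_f$ in units of $T^{14}/(\pi^5\mpl^4m^6)$. Ref.~\cite{FIM} found $960$ for a complex scalar and $11520$ for two gauge bosons, in agreement. For a Weyl fermion it found $3840=\frac83\times1440$. The extra factor is accounted for by a $J=1$ contact term contained in the amplitude used there: its leading angular dependence is $\cos\theta(1\pm\cos\theta)=d^2_{1,\pm1}\pm d^1_{1,\pm1}$, which multiplies the rate by $1+\frac53$.

For $S=3/2$, minimal coupling gives $\sigma(\gamma\gamma\to XX)=s^3/(5760\pi\,m^4\mpl^4)$. This equals the goldstino cross section $s^3/(640\pi F_{\rm susy}^4)$~\cite{Brignole:1997} at the supergravity value $F_{\rm susy}=\sqrt3\,m\mpl$.

\subsection{Effect of higher-order contact terms}
\label{sec:contact}

Contact terms with more derivatives worsen the asymptotic growth. They can nevertheless be tuned to reduce the yield at one chosen temperature, by placing zeros of $\ell_f$ at $\sqrt s\sim\Tm$.

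Let the amplitudes grow no faster than $E^{2S+2+2L}$, so that $\ell_f$ has degree at most $L$. We minimize over all multipoles and contact terms in this class, separately for each $\Tm$. The result, derived in Appendix~\ref{app:thermal}, is
\begin{equation}
\label{eq:rhoL}
\lim_{\Tm/m\to\infty}\ \inf\,\frac{Y_X}{Y_*(\Tm)}=\rho_L\equiv\frac{1}{(\mathsf H^{-1})_{00}},\qquad
\mathsf H_{ik}=\frac{\mu_{4S+2i+2k}}{\mu_{4S}},\quad 0\leq i,k\leq L .
\end{equation}
For $S=2$ this gives $\rho_1\approx0.27$ and $\rho_2\approx0.12$. These optimal tunings raise the limit on $\Tm$ by only $15\%$ and $26\%$.

A UV completion generates infinitely many contact terms. Some restriction on their size is then necessary, because $\rho_L\to0$ for $L\to\infty$.\footnote{Polynomials are dense in $L^2$ for any finite measure on the line with exponentially decaying tails. Apply this to $\delta(y)\,dy+|y|^{4S}W(|y|)\,dy$, approximate the function equal to 1 at $y=0$ and 0 elsewhere, and take the even part.} A very weak restriction is enough. Assume that the series of contact terms converges uniformly in the CM frame, for real angles and complex energies with $|s|\leq\Lambda^2$. Then $\ell_f$ is analytic in that disc. Let $\cK$ be an upper bound on all $|\ell_f|$ there. If $|\cM_f|\leq\cM_{\rm max}$ on the circle $|s|=\Lambda^2$, one can take
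\begin{equation}
\label{eq:K}
\cK=\frac{\sqrt{15}\,\cM_{\rm max}}{2(S-1)}\,\mpl^2\,m^{2S-1}\Big(\frac2\Lambda\Big)^{2S+1}\Big[1+\mathcal O\Big(\frac{m^2}{\Lambda^2}\Big)\Big].
\end{equation}
Define
\begin{equation}
\label{eq:params}
n=4S+\frac72,\qquad N=\max(20,\log\cK),\qquad \omega=\frac35\log(eN),\qquad r=\frac{2nT}{3\omega}.
\end{equation}
In Appendix~\ref{app:allorders} we prove that, for every $T\leq\Tm$ such that $2m<r\leq\Lambda/N$,
\begin{equation}
\label{eq:allorders}
Y_X\;\geq\;\Big(1-\frac{4m^2}{r^2}\Big)^{2S+9}\,\frac{Y_*(T)}{\omega^{\,n}} .
\end{equation}
The proof uses only collisions below the cutoff. The loss factor $\omega$ depends on the size of the contact terms through $\log\log\cK$. For $\cK\leq e^{20}$ one has $\omega\approx2.4$, and $\omega^{-n}$ is compensated by raising the temperature by a factor of at most $3.3$, for any spin.

As an example, take $S=3/2$, $m=1$~TeV, $\Lambda=3\times10^{10}$~GeV and $\cM_{\rm max}=(4\pi)^2$. This cutoff is below the strong coupling scale estimated in Ref.~\cite{FIM}, and it gives $\cK\approx7\times10^4$. The limit in \eref{Tmax} is $1.6\times10^8$~GeV. From \eref{allorders}, no choice of multipoles and contact terms allows $\Tm$ above $5.2\times10^8$~GeV.

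For $S\geq2$ the cutoff is closer to the temperature that gives the observed abundance, and the condition $r\leq\Lambda/N$ can fail there. In that case \eref{allorders} must be applied at a lower $T$. It still bounds the abundance, but need not exclude a given $\Tm$.

\section{Conclusions}
\label{sec:conclusions}

We have determined how much gravitational production of a higher-spin particle is unavoidable. The amplitude in \eref{amp} describes any spin $S\geq3/2$ with any gravitational multipoles. The equivalence principle gives the sum rule in \eref{sumrule}, and hence the inequality in \eref{master} at every energy. The resulting high-temperature bounds on the abundance are optimal at each order of the derivative expansion. For an infinite series of contact terms we proved a bound whose constants we have not optimized.

The main hypothesis is that the graviton pole is the only singularity below the cutoff. It is needed only for the $J=2$ wave, and for each species separately. Light $s$-channel mediators of spin 0 or 1 therefore leave the bounds unchanged. In the Higgs-portal scenario of Ref.~\cite{FIM}, the bounds apply to fermions and gauge bosons, with $c=279$, as long as $X$ is long-lived. Light spin-2 mediators or light $t$-channel partners violate the hypothesis, as happens in Kaluza--Klein models and in low-scale supersymmetry. Late entropy production or DM depletion would also change the final abundance.

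Optimality refers to the class of amplitudes defined in Section~\ref{sec:general}. We do not claim that the amplitude in \eref{extremal} has a UV completion. Causality strongly constrains higher-spin particles~\cite{Afkhami:2018}. Such constraints remove amplitudes from the class or lower the cutoff, and our inequalities continue to hold in the remaining range.

Finally, we compare with earlier work. Ref.~\cite{FIM} supplied the on-shell formulation of the problem, the minimal-coupling amplitudes, and the scaling of the yield. Minimizing the growth of amplitudes over all local interactions is the strategy of Refs.~\cite{Porrati:2008,Bonifacio:2018}, which bound the cutoff for charged higher spins and for a massive spin-2 particle coupled to gravity. Here we minimize a production rate, including its coefficient, for every spin. Form factors of arbitrary spin were classified in Ref.~\cite{Cotogno:2019b}, and bases of massive contact terms were constructed in Ref.~\cite{Durieux:2020}. The additional property we need from \eref{F} is that its terms cannot cancel at high energy. The projection in Appendix~\ref{app:projection} uses the action on massless spinors described in Ref.~\cite{Henning:2019}. The simple threshold behavior of transversely polarized states is classical~\cite{Cohen:1968}, as is the use of analyticity to bound integrals of form factors~\cite{Okubo:1971}.

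A natural next step is to allow light spin-2 resonances, which give poles in $\ell_f$, and to ask whether their own contribution to DM production restores a floor.

\appendix

\section{Spinor conventions}
\label{app:conventions}

We use the mostly-minus metric and the two-component conventions of Ref.~\cite{Dreiner:2008}. The massive spinors satisfy $(p\cdot\sigma)\tilde\chi=m\chi$. The little group index of particle $i=3,4$ is contracted with an auxiliary spinor $(u_i,d_i)$, so amplitudes are homogeneous polynomials of degree $2S$ in each pair.

In the CM frame, with $p_{3,4}=(E,0,0,\pm p)$ and $p^2=E^2-m^2$, we take
\begin{equation}
\chi_{3\alpha}=\begin{pmatrix}\sqrt{E-p}\;u_3\\ \sqrt{E+p}\;d_3\end{pmatrix},\qquad
\tilde\chi_3^{\dot\alpha}=\begin{pmatrix}\sqrt{E+p}\;u_3\\ \sqrt{E-p}\;d_3\end{pmatrix},
\end{equation}
and the same with $p\to-p$ for particle 4. Thus $u_i$ and $d_i$ refer to spin up and down along $z$. With $\boldsymbol\varepsilon_\pm=(1,\pm i,0)$, the objects in \eref{blocks} become
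\begin{equation}
\label{eq:CM}
\begin{aligned}
ma&=(E-p)\,u_3d_4-(E+p)\,d_3u_4, &\quad
\mathbf V&=m(u_3d_4+d_3u_4)\,\hat{\mathbf z}-E\,(u_3u_4\,\boldsymbol\varepsilon_+-d_3d_4\,\boldsymbol\varepsilon_-),\\
mb&=(E-p)\,d_3u_4-(E+p)\,u_3d_4, &\quad
\tilde{\mathbf V}&=p\,(u_3u_4\,\boldsymbol\varepsilon_++d_3d_4\,\boldsymbol\varepsilon_-),\qquad \mathbf P=p\,\hat{\mathbf z}.
\end{aligned}
\end{equation}

Let $\Theta_M$, $M=-2,\dots,2$, be orthonormal symmetric traceless tensors with angular momentum $M$ about $z$. Invariance under rotations about $z$ implies
\begin{equation}
\label{eq:norm}
F=\sum_{k,l}f_{kl}\,\Theta_{k+l-2S}\;u_3^kd_3^{2S-k}u_4^ld_4^{2S-l},\qquad
\|F\|^2=\sum_{k,l}\frac{|f_{kl}|^2}{\binom{2S}{k}\binom{2S}{l}} ,
\end{equation}
where the sums are restricted to $|k+l-2S|\leq2$. The binomials come from normalizing symmetrized spin states. Evaluating an amplitude on unit auxiliary spinors gives the amplitude for a normalized state.

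\section{Derivation of production amplitudes}
\label{app:amplitudes}

\subsection{Projection on $J=2$}
\label{app:projection}

We first show that the $J=2$ part of any contact term equals $t_{\mu\nu}\cT'^{\mu\nu}$, where $\cT'$ is a covariant polynomial in $p_3$, $p_4$ and the massive spinors.

Consider the $SU(2)$ under which $(\lambda_1,\lambda_2)$ and $(\tilde\lambda_2,-\tilde\lambda_1)$ are doublets~\cite{Henning:2019}. It commutes with Lorentz transformations and preserves $q=\lambda_1\tilde\lambda_1+\lambda_2\tilde\lambda_2$. In the CM frame, the matrix with columns $\lambda_1,\lambda_2$ is $\sqrt{2E}\,\mathcal R$, where $\mathcal R\in SU(2)$ is the orientation of the incoming pair. The group acts on $\mathcal R$ by right multiplication, and the functions of spin $J$ under this action are the Wigner functions $D^J(\mathcal R)$. The $J=2$ wave of $\cC_f$ is therefore its spin-2 component. In particular, it is again a Lorentz-invariant polynomial.

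This component has weight $2h$. It is obtained by applying the lowering operator $2-2h$ times to a polynomial of highest weight 2. By the first fundamental theorem of invariant theory for $SL(2)$, the latter is quartic in the upper components $\lambda_1,\tilde\lambda_2$, with coefficients that depend on the massless spinors only through the singlets $q$, $\la12\ra$ and $[12]$.

Since the incoming helicities are opposite, every term has as many $\lambda$'s as $\tilde\lambda$'s. Up to signs, $[12]\lambda_1=q\tilde\lambda_2$, $\la12\ra\tilde\lambda_2=\lambda_1q$ and $\la12\ra[12]=s$. These relations remove all factors of $\la12\ra$ and $[12]$, and leave two $\lambda_1$'s and two $\tilde\lambda_2$'s. The highest-weight polynomial is thus $j_\mu j_\nu\cT'^{\mu\nu}$. Projecting on Lorentz singlets, we may take $\cT'$ covariant.

The lowering operator acts only on $j_\mu j_\nu$. Applied once or twice, it gives constant multiples of the tensors $t_{\mu\nu}$ for $h=\frac12$ and $h=0$. This proves the claim. A contact term therefore changes $F$ by $-\mpl^2s$ times the traceless part of $\cT'_{ij}$.

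\subsection{Reduction to a basis}
\label{app:basis}

A symmetric traceless spatial tensor is determined by its contractions with $e_\mu e_\nu$, for complex vectors with $e^2=e\cdot q=0$. In this subsection $P$, $V$ and $\tilde V$ stand for their contractions with $e$.

Use the Dirac equation to eliminate $\tilde\chi_{3,4}$ from $e_\mu e_\nu\cT'^{\mu\nu}$. The result is a sum of products of traces and of chains $\la\mathbf i|\cdots|\mathbf j\ra$, built from $e$, $p_3$ and $p_4$. With only three vectors, the traces are polynomials in $s$ and $P$. The two particles have equal spin, so each product has as many chains from $\3$ to $\3$ as from $\4$ to $\4$. The Schouten identity
\begin{equation}
\la\3\,\alpha\ra\la\4\,\alpha'\ra=\la\3\4\ra\la\alpha\,\alpha'\ra-\la\3\,\alpha'\ra\la\alpha\,\4\ra
\end{equation}
turns each such pair into chains from $\3$ to $\4$. In these chains we anticommute $p_3$ to the left and $p_4$ to the right, and use $e^2=0$ and the Dirac equation. Each chain becomes a linear combination of $a$, $b$, $V$ and $\tilde V$, with coefficients polynomial in $s$ and $P$.

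Hence $e_\mu e_\nu\cT'^{\mu\nu}$ is a quadratic form in $V,\tilde V,P$, with coefficients polynomial in $a,b,s$. Substituting \eref{CM}, and using $(\mathbf e\cdot\boldsymbol\varepsilon_+)(\mathbf e\cdot\boldsymbol\varepsilon_-)=-e_z^2$, one verifies the identity
\begin{equation}
(aP-V)(bP-V)=\frac{s}{4m^2}\,\big(V^2-\tilde V^2\big).
\end{equation}
It eliminates $abP^2$, so the coefficient of $P^2$ reduces to a combination of $a^{2S}$ and $b^{2S}$. Multiplying by $s$ and adding the pole term gives \eref{F}.

\subsection{High-energy limit}
\label{app:HE}

For $E\gg m$, \eref{CM} gives
\begin{equation}
a\to-\frac{2E}{m}d_3u_4,\quad b\to-\frac{2E}{m}u_3d_4,\quad
\mathbf V+\tilde{\mathbf V}\to2E\,d_3d_4\,\boldsymbol\varepsilon_-,\quad
\mathbf V-\tilde{\mathbf V}\to-2E\,u_3u_4\,\boldsymbol\varepsilon_+ .
\end{equation}
Expand \eref{F} in the monomials $(V+\tilde V)^i(V-\tilde V)^jP^{2-i-j}a^kb^{2S-i-j-k}$, with coefficients polynomial in $s$. For $i=j=0$, only $k=0$ and $k=2S$ occur. The traceless part of each monomial has a non-zero leading term of order $E^{2S+2-i-j}$. That term contains the single spin configuration $u_3^{2S-i-k}u_4^{j+k}$.

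The configuration determines $j-i$ and $j+k$. These determine the monomial, except possibly between $(i,j)=(0,0)$ and $(1,1)$. But $j+k\in\{0,2S\}$ in the first case and $1\leq j+k\leq2S-1$ in the second. The leading terms are therefore linearly independent, and $\|F\|$ grows as fast as the fastest term in the expansion. This is the counting used in Section~\ref{sec:HE}.

If $C=0$ and there is no $J=2$ contact term, the leading part is
\begin{equation}
F_{ij}\to2E^2\Big(-\frac{2E}{m}\Big)^{2S-1}\big(u_3u_4\,\boldsymbol\varepsilon_+-d_3d_4\,\boldsymbol\varepsilon_-\big)_{(i}\hat z_{j)}\sum_kB_k(d_3u_4)^k(u_3d_4)^{2S-1-k}.
\end{equation}
The tensors $\varepsilon_{\pm(i}\hat z_{j)}$ have unit norm. By \eref{norm}, each of the two spin monomials multiplying $B_k$ has squared norm $1/w_k$. Thus
\begin{equation}
\|F\|^2\to\frac{s^{2S+1}}{2m^{4S-2}}\sum_k\frac{|B_k|^2}{w_k},
\end{equation}
and \eref{IF} gives \eref{N}.

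\section{Derivation of the bounds}
\label{app:bounds}

\subsection{Fixed energy}
\label{app:master}

Let $\psi$ be the spin state with $u_3=u_4=-d_3=-d_4=1/\sqrt2$. In this state \eref{CM} reads
\begin{equation}
a=b=\frac pm,\qquad \mathbf V=-m\,\hat{\mathbf z}-iE\,\hat{\mathbf y},\qquad
\tilde{\mathbf V}=p\,\hat{\mathbf x},\qquad \mathbf P=p\,\hat{\mathbf z}.
\end{equation}
Introduce the symmetric traceless tensor
\begin{equation}
Q_{ij}=Em\,(\hat z_i\hat z_j-\hat y_i\hat y_j)+i(E^2+m^2)\,\hat z_{(i}\hat y_{j)} .
\end{equation}
Its contractions are
\begin{equation}
Q_{ij}\tilde V_j=0,\qquad Q_{ij}V_iV_j=0,\qquad Q_{ij}V_iP_j=\tfrac12Ep^3,\qquad Q_{ij}P_iP_j=Emp^2 .
\end{equation}
Applied to \eref{F}, they isolate the combination in the sum rule:
\begin{equation}
\label{eq:QF}
Q_{ij}F_{ij}(\psi)=-\frac{E\,p^{2S+2}}{m^{2S-1}}\,\big(\bar B(s)-2\bar C(s)\big)
=-2(S-1)\,\frac{E\,p^{2S+2}}{m^{2S-1}}\,\ell_f(s).
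\end{equation}

Every spin monomial in \eref{norm} has modulus $2^{-2S}$ in the state $\psi$. The Cauchy--Schwarz inequality and Vandermonde's identity give
\begin{equation}
\label{eq:CS}
|Q\cdot F(\psi)|^2\leq\|F\|^2\;16^{-S}\sum_{M=-2}^2\binom{4S}{2S+M}|Q\cdot\Theta_M|^2 .
\end{equation}
For real $E$,
\begin{equation}
|Q\cdot\Theta_0|^2=\tfrac32E^2m^2,\qquad |Q\cdot\Theta_{\pm1}|^2=\tfrac14(E^2+m^2)^2,\qquad |Q\cdot\Theta_{\pm2}|^2=\tfrac14E^2m^2 .
\end{equation}
The binomials for $M=0$ and $M=\pm2$ equal $\binom{4S}{2S-1}$ times $\frac{2S+1}{2S}$ and $\frac{2S-1}{2S+2}$, respectively. The sum in \eref{CS} is therefore $\frac12\binom{4S}{2S-1}E^4D(s)$. Using \eref{QF} and $p=\beta E$, we find
\begin{equation}
\|F\|^2\geq\frac{\cN_*}{2}\,\frac{s^{2S+1}}{m^{4S-2}}\,\frac{\beta^{4S+4}}{D(s)}\,|\ell_f(s)|^2 .
\end{equation}
Together with \eref{IF}, this proves \eref{master}.

\subsection{Thermal average}
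\label{app:thermal}

Set $\varphi=\beta^{4S+5}/D$ above threshold and $\varphi=0$ below. Eqs.~\eqref{eq:yield} and~\eqref{eq:master} give
\begin{equation}
\label{eq:ratio}
\frac{Y_X}{Y_*(\Tm)}\geq\sum_f\frac{c_f}{c}\,\frac1{\mu_{4S}}\int_0^\infty dy\,y^{4S}W(y)\,\varphi\,|\ell_f|^2,\qquad s=y^2\Tm^2 .
\end{equation}
Let $v=4m^2/s$. For $S\geq3/2$ and $v<1$ we have $D\leq1+6.4\,v+v^2\leq(1-v)^{-13/2}$. Hence
\begin{equation}
\label{eq:phi}
\varphi\geq(1-v)^{2S+9}\geq1-(2S+9)\,v .
\end{equation}
The last expression is also a lower bound below threshold, where it is negative. For $\ell_f=1$, the moments in \eref{moments} now give
\begin{equation}
\frac{Y_X}{Y_*(\Tm)}\geq1-\frac{(2S+9)(4S+1)}{(2S+2)(4S-1)(2S+1)}\,\frac{m^2}{\Tm^2}.
\end{equation}
The coefficient equals $0.84$ at $S=3/2$ and decreases with $S$. This proves \eref{floor}.

Next let $\ell_f=\sum_{i=0}^L\alpha_iy^{2i}$ with $\alpha_0=1$. Each normalized integral in \eref{ratio} is a positive definite quadratic form in the $\alpha_i$. Its minimum at $\alpha_0=1$ is the reciprocal of the $00$ entry of the inverse matrix. For $m/\Tm\to0$ the matrix tends to $\mathsf H$, by dominated convergence. This proves the lower bound in \eref{rhoL}.

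For the matching upper bound, multiply the amplitude in \eref{extremal} by the polynomial that minimizes the form $\mathsf H$. Since $\alpha_0=1$, this only adds contact terms. The resulting amplitude is a pure $J=2$ wave of the allowed growth, and it has $Y_X/Y_*\to\rho_L$.

\subsection{Infinite series of contact terms}
\label{app:allorders}

On the circle $|s|=\Lambda^2>4m^2$, \eref{QF} expresses $\ell_f$ as an angular integral of the amplitude with a bounded kernel. The polynomials $\ell_f$ of the partial sums therefore converge uniformly on the circle, and hence in the disc by the maximum principle. The limit is analytic, equals 1 at the origin, and obeys \eref{master}.

The argument leading to \eref{IF}, applied to the single state $\psi$, gives $F_{ij}(\psi)F^*_{ij}(\psi)\leq(60/c_f)\,\mpl^4\cM_{\rm max}^2$ on the circle. Moreover $c_f\geq2$, and $Q_{ij}Q_{ij}^*=\frac12|E|^4[1+\mathcal O(m^2/\Lambda^2)]$. Inserting these in \eref{QF} gives \eref{K}.

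We now bound the integral
\begin{equation}
\mathcal J=\int_r^{\Lambda'}\frac{dx}{x}\,x^ne^{-x/T}\,|\ell_f(x^2)|^2,\qquad \Lambda'=Nr\leq\Lambda .
\end{equation}
Let $\Omega$ be the disc $|s|<\Lambda'^2$, slit along $[r^2,\Lambda'^2)$. The map
\begin{equation}
\xi^2=\frac{s}{(1+s/\Lambda'^2)^2}
\end{equation}
takes $\Omega$ conformally onto the plane slit along $[\bar r^2,\infty)$, where $\bar r=r/(1+N^{-2})$. Parametrize the boundary by $\xi=\bar r/\sin\phi$, with $0<\phi\leq\pi/2$. The harmonic measure seen from $s=0$ is then $2\,d\phi/\pi$, as one sees by mapping to the right half-plane with $\sqrt{1-\xi^2/\bar r^2}$. The circle corresponds to $\phi<\phi_0\equiv2\arctan(1/N)\leq2/N$, and the slit to $\phi>\phi_0$.

We need four estimates for integrals over the slit.
\begin{enumerate}
\item The function $\log|\ell_f|$ is subharmonic, bounded above by $\log\cK$, and zero at the origin. Its boundary average is therefore non-negative~\cite{Ransford}, so
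\begin{equation}
\int_{\phi_0}^{\pi/2}d\phi\,\log|\ell_f|^2\geq-2\phi_0\log\cK .
\end{equation}
\item On the boundary, $\frac12\log|s|=\log\xi+\log|1+s/\Lambda'^2|$. The first term averages to $\log2\bar r$. The second averages to its value at the origin, which is zero. Subtracting the contribution of the circle,
\begin{equation}
\int_{\phi_0}^{\pi/2}d\phi\,\log\frac{x}{2\bar r}=-\phi_0\log\frac{\Lambda'}{2\bar r}.
\end{equation}
\item On the slit, $x\leq2\xi$ and $x\leq\Lambda'$, so $x-\xi=\xi x^2/\Lambda'^2\leq2\xi^2/\Lambda'$. Hence
\begin{equation}
\int_{\phi_0}^{\pi/2}d\phi\;x\leq\bar r\,(\log N+\cos\phi_0)\leq r\log(eN).
\end{equation}
\item The function $\log\cot\phi$ integrates to zero over $(0,\pi/2)$, and $\cot\phi\leq1/\phi$. Hence
\begin{equation}
\int_{\phi_0}^{\pi/2}d\phi\,\log\cot\phi\geq-\phi_0\log\frac e{\phi_0}\geq-\frac2N\log\frac{eN}{2}.
\end{equation}
\end{enumerate}

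On the slit we also have $dx/x\geq d\xi/\xi=\cot\phi\,|d\phi|$. We change variables to $\phi$ and apply Jensen's inequality on the interval $(\phi_0,\pi/2)$, whose length is $\Delta\geq\pi/2-0.1>1.47$. The four estimates give
\begin{equation}
\label{eq:Jensen}
\mathcal J\geq\Delta\,(2\bar r)^n\,e^{-\Sigma/\Delta},\qquad
\Sigma=\frac rT\log(eN)+\frac2N\big[2\log\cK+(n+1)\log N\big],
\end{equation}
where we used $n\log(\Lambda'/2\bar r)+\log(eN/2)\leq(n+1)\log N$.

Now insert \eref{params}, recalling that $n\geq9.5$, $N\geq20$ and $N\geq\log\cK$. The first term of $\Sigma$ equals $10n/9$. The second is at most $4+(n+1)\log(20)/10\leq0.76\,n$. Thus $\Sigma/\Delta\leq1.28\,n$, while $2\bar r\geq1.33\,nT/\omega$. Since $1.33\,e^{-1.28}>e^{-1}$,
\begin{equation}
\label{eq:Jfinal}
\mathcal J\geq1.47\,\Big(\frac{nT}{e\,\omega}\Big)^n .
\end{equation}

It remains to convert this into a yield. The inequalities $K_{1/2}\leq K_1\leq K_{3/2}$, and Stirling's bound $\Gamma(n)\leq\sqrt{2\pi/n}\,e^{1/(12n)}(n/e)^n$, give
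\begin{equation}
W(y)\geq\sqrt{\frac\pi2}\;y^{5/2}e^{-y},\qquad
\mu_{4S}\leq\sqrt{\frac\pi2}\;\frac{n+1}{n-5/2}\,\Gamma(n)\leq1.24\sqrt{\frac\pi2}\,\Big(\frac ne\Big)^n .
\end{equation}
The yield increases with $\Tm$, so we may use \eref{ratio} with $T$ in place of $\Tm$. Keeping only $r<x<\Lambda'$ and using \eref{phi}, we obtain
\begin{equation}
\frac{Y_X}{Y_*(T)}\geq\Big(1-\frac{4m^2}{r^2}\Big)^{2S+9}\,\frac{\min_f\mathcal J}{1.24\,(nT/e)^n}.
\end{equation}
With \eref{Jfinal}, this proves \eref{allorders}.

\begin{thebibliography}{99}

\bibitem{Garny:2015} M.~Garny, M.~Sandora and M.~S.~Sloth, \emph{Planckian interacting massive particles as dark matter}, arXiv:1511.03278.

\bibitem{Tang:2017} Y.~Tang and Y.-L.~Wu, \emph{On thermal gravitational contribution to particle production and dark matter}, arXiv:1708.05138.

\bibitem{Redi:2020} M.~Redi, A.~Tesi and H.~Tillim, \emph{Gravitational production of a conformal dark sector}, arXiv:2011.10565.

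\bibitem{Benakli:2017} K.~Benakli, Y.~Chen, E.~Dudas and Y.~Mambrini, \emph{Minimal model of gravitino dark matter}, arXiv:1701.06574.

\bibitem{Kaneta:2023} K.~Kaneta, W.~Ke, Y.~Mambrini, K.~A.~Olive and S.~Verner, \emph{Gravitational production of spin-3/2 particles during reheating}, arXiv:2309.15146.

\bibitem{Verner:2025} S.~Verner, \emph{Gravitational production of massive spin-2 particles during reheating}, arXiv:2512.19041.

\bibitem{Criado:2020} J.~C.~Criado, N.~Koivunen, M.~Raidal and H.~Veerm\"ae, \emph{Dark matter of any spin -- an effective field theory and applications}, arXiv:2010.02224.

\bibitem{Alexander:2020} S.~Alexander, L.~Jenks and E.~McDonough, \emph{Higher spin dark matter}, arXiv:2010.15125.

\bibitem{FIM} A.~Falkowski, G.~Isabella and C.~S.~Machado, \emph{On-shell effective theory for higher-spin dark matter}, arXiv:2011.05339.

\bibitem{AHH} N.~Arkani-Hamed, T.-C.~Huang and Y.-t.~Huang, \emph{Scattering amplitudes for all masses and spins}, arXiv:1709.04891.

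\bibitem{Sereewat:2026} P.~Sereewat, \emph{Gravitational production of non-minimally coupled vector dark matter in warm inflation}, arXiv:2611.10090.

\bibitem{Gondolo:1990} P.~Gondolo and G.~Gelmini, \emph{Cosmic abundances of stable particles: improved analysis}, Nucl.\ Phys.\ B {\bf 360} (1991) 145.

\bibitem{Cotogno:2019a} S.~Cotogno, C.~Lorc\'e and P.~Lowdon, \emph{Poincar\'e constraints on the gravitational form factors for massive states with arbitrary spin}, arXiv:1905.11969.

\bibitem{Chung:2018} M.-Z.~Chung, Y.-t.~Huang, J.-W.~Kim and S.~Lee, \emph{The simplest massive S-matrix: from minimal coupling to black holes}, arXiv:1812.08752.

\bibitem{Brignole:1997} A.~Brignole, F.~Feruglio and F.~Zwirner, \emph{Aspects of spontaneously broken $N=1$ global supersymmetry in the presence of gauge interactions}, hep-ph/9703286.

\bibitem{Afkhami:2018} N.~Afkhami-Jeddi, S.~Kundu and A.~Tajdini, \emph{A bound on massive higher spin particles}, arXiv:1811.01952.

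\bibitem{Porrati:2008} M.~Porrati and R.~Rahman, \emph{A model independent ultraviolet cutoff for theories with charged massive higher spin fields}, arXiv:0812.4254.

\bibitem{Bonifacio:2018} J.~Bonifacio and K.~Hinterbichler, \emph{A universal bound on the strong coupling scale of a gravitationally coupled massive spin-2 particle}, arXiv:1806.10607.

\bibitem{Cotogno:2019b} S.~Cotogno, C.~Lorc\'e, P.~Lowdon and M.~Morales, \emph{Covariant multipole expansion of local currents for massive states of any spin}, arXiv:1912.08749.

\bibitem{Durieux:2020} G.~Durieux, T.~Kitahara, C.~S.~Machado, Y.~Shadmi and Y.~Weiss, \emph{Constructing massive on-shell contact terms}, arXiv:2008.09652.

\bibitem{Henning:2019} B.~Henning and T.~Melia, \emph{Constructing effective field theories via their harmonics}, arXiv:1902.06754.

\bibitem{Cohen:1968} G.~Cohen-Tannoudji, A.~Morel and H.~Navelet, \emph{Kinematical singularities, crossing matrix and kinematical constraints for two-body helicity amplitudes}, Annals Phys.\ {\bf 46} (1968) 239.

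\bibitem{Okubo:1971} S.~Okubo, \emph{Exact bounds for $K_{l3}$ decay parameters}, Phys.\ Rev.\ D {\bf 3} (1971) 2807.

\bibitem{Dreiner:2008} H.~K.~Dreiner, H.~E.~Haber and S.~P.~Martin, \emph{Two-component spinor techniques and Feynman rules for quantum field theory and supersymmetry}, arXiv:0812.1594.

\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press (1995), Section~4.3.

\end{thebibliography}

\end{document}
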